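# A short proof that two-dimensional Artin groups are metrically systolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Osajda proved that every two-dimensional Artin group acts geometrically on a metrically systolic complex. We give a short proof using a different complex: the flag complex of the Cayley graph whose generators are the standard generators and the subwords of the two sides of each defining relation. Edge lengths are chord lengths of regular polygons. There is only one vertex link to check, and all its angles are given by the inscribed angle theorem.

## 1. Introduction

Let $\Gamma$ be a finite simple graph with vertex set $S$, in which each edge $e=\{s,t\}$ has an integer label $m_e\ge 2$. The Artin group $A=A_\Gamma$ has generating set $S$ and, for each edge $e=\{s,t\}$, the relation
$$\underbrace{sts\cdots}_{m_e}=\underbrace{tst\cdots}_{m_e}.$$
The element represented by these two words is denoted $\Delta_e$. We call $A$ *two-dimensional* if
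$$\frac1p+\frac1q+\frac1r\le 1\quad\text{for every triangle of $\Gamma$ with labels } p,q,r. \tag{$*$}$$
By Charney and Davis [CD], this is equivalent to $A$ having cohomological dimension at most $2$. As in [HO1], we use the hypothesis in the form $(*)$.

We recall the definitions of [HO1, §2.1]. Let $X$ be a flag simplicial complex with a piecewise Euclidean metric on its $2$-skeleton, so that each $2$-simplex is a nondegenerate Euclidean triangle. The *link* of a vertex $v$ is the full subgraph of $X^{(1)}$ on the neighbours of $v$. An edge $xy$ of the link has *angular length* $\angle_v(x,y)$, the angle at $v$ of the triangle $vxy$. A simple cycle with at least four edges is *$2$-full* if no two vertices at distance two along the cycle are adjacent.

The complex $X$ is *metrically systolic* if:

- **(M1)** $X$ is simply connected;
- **(M2)** $\angle_v(x,z)\le \angle_v(x,y)+\angle_v(y,z)$ whenever $v,x,y,z$ span a $3$-simplex;
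- **(M3)** every $2$-full cycle in a vertex link has angular length at least $2\pi$.

A group is *metrically systolic* if it acts geometrically (properly, cocompactly and by isometries) on such a complex.

### The result

Call a word *simple* if it is a single letter of $S$, or an alternating word $sts\cdots$ with between $2$ and $m_e$ letters, where $e=\{s,t\}$ is an edge of $\Gamma$. Let $\Sigma\subset A$ be the finite set of elements represented by simple words.

Let $X$ be the flag complex with vertex set $A$ in which $g$ is adjacent to $g\sigma$ for all $g\in A$ and $\sigma\in\Sigma$. Give this edge length $1$ if $\sigma\in S$. If $\sigma$ is represented by a simple word of length $k$ in the letters of $e$, give it length
$$\frac{\sin k\theta_e}{\sin\theta_e},\qquad\text{where }\ \theta_e=\frac{\pi}{2m_e}. \tag{1}$$
This is the length of a chord spanning $k$ sides of the regular $2m_e$-gon with side $1$.

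**Theorem.** *If $A$ is two-dimensional, then these edge lengths make $X$ a metrically systolic complex. The action of $A$ on $X$ is geometric, and it is simply transitive on vertices. In particular, every two-dimensional Artin group is metrically systolic.*

### Previous work

The last sentence of the theorem is the main theorem of Huang and Osajda [HO1, Theorem 1.2]. Their proof, in Sections 4–6 of that paper, is the only one I know of. They add a vertex at the centre of each $2$-cell of the Cayley complex and join the centres of cells that share at least two edges. This produces two kinds of vertex link, with two and three kinds of edge respectively, and each needs its own case analysis. The construction also relies on:

- lemmas from [HO2] on intersections of $2$-cells, which use Deligne's theorem that a spherical Artin monoid embeds in its group [Del];
- van der Lek's theorem that standard parabolic subgroups are Artin groups [vdL];
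- the Charney–Paris theorem that these subgroups are convex [CP].

Later work gives related but different conclusions. Blufstein, Minian and Sadofschi Costa [BMS] verify a small cancellation condition for these groups, which recovers some consequences of the theorem when all labels are equal. Blufstein [Blu] notes that the Artin complex of a $(2,2)$-free two-dimensional Artin group is metrically systolic, but the action on that complex is not proper. Soergel [Soe] gives criteria for the flag complex of a Cayley graph to be systolic, and applies them to Garside groups and to dual presentations of certain Artin groups.

### What is new

The new point is that no extra vertices are needed: a Cayley graph with the chord lengths (1) already works. This slightly strengthens the theorem of [HO1] and leaves a single link, described by one angle formula. None of the three inputs listed above is used, and no lemma of [HO1] is used.

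Several ideas are borrowed. When $\Gamma$ is one edge, the underlying simplicial complex of $X$ is the one studied by Bestvina [Bes] and by Charney, Meier and Whittlesey [CMW]. Regular $2m$-gons appear in Moussong's metric on the Davis complex [Mou] and in [HO1]. Splitting a dihedral link into two halves, and the final count of arcs in Section 3, follow the plan of [HO1].

The proof uses one textbook fact about the Coxeter group $W=A/\langle\!\langle s^2: s\in S\rangle\!\rangle$.

**Fact** [Hum, §§5.3–5.5]. *The elements of $S$ are distinct involutions in $W$. For each edge $e$, the subgroup $W_e$ generated by its two letters is dihedral of order $2m_e$. Every shortest word in $S$ representing an element of $W_e$ uses only the letters of $e$.*

## 2. The simplices of $X$

A *positive word* is a word in $S$ without inverses. Let $h\colon A\to\mathbb Z$ be the homomorphism sending every generator to $1$. We call $h(g)$ the *height* of $g$. Since $h$ is positive on $\Sigma$, adjacent vertices $g,g'$ of $X$ have different heights, and if $h(g)<h(g')$ then $g^{-1}g'\in\Sigma$.

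**Lemma 1.** *Suppose that a positive word $u$ and a simple word $w$ represent the same element of $A$. Then either $u$ and $w$ are the same word, or they are the two sides of a defining relation. In particular, $u$ is simple.*

*Proof.* Applying $h$ shows that $u$ and $w$ have the same length. If this length is $1$, they coincide, because the generators are distinct in $W$.

Otherwise $w$ alternates between the letters of an edge $e$ and has length at most $m_e$. The Cayley graph of $W_e$ is a cycle of length $2m_e$, so $w$ labels a geodesic in this cycle. By the Fact, $w$ is then a shortest word in $S$ for its image in $W$. Hence $u$ is also a shortest word, and so it uses only the letters of $e$. Thus $u$ and $w$ label geodesics in the cycle with the same endpoints. Two such geodesics coincide unless they are the two halves of the cycle. ∎

In particular, an element of $\Sigma$ of height at least $2$ determines its edge $e$. For $k=1$, formula (1) gives $1$ for every $e$. So the edge lengths are well defined and $A$-invariant.

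For an edge $e=\{s,t\}$, an *$e$-line* is a sequence $(x_i)_{i\in\mathbb Z}$ in $A$ whose steps $x_i^{-1}x_{i+1}$ are alternately $s$ and $t$. A *segment* is a set of $m_e+1$ consecutive terms of an $e$-line. Every segment spans a simplex of $X$.

**Lemma 2.** *The vertices of any simplex of $X$ of dimension at least $2$ lie in a segment.*

*Proof.* List the vertices as $g_0,\dots,g_n$ by increasing height, and choose a simple word $w_i$ representing $g_{i-1}^{-1}g_i$. The positive word $w_1\cdots w_n$ represents $g_0^{-1}g_n\in\Sigma$, so it is simple by Lemma 1. It has at least two letters, so it is an alternating word of length at most $m_e$ in the letters of some edge $e$. The path that starts at $g_0$ and reads this word visits every $g_i$ and lies in a segment. ∎

**The metric and (M2).** Let $P_i$, with indices modulo $2m_e$, be the consecutive vertices of a regular $2m_e$-gon with side $1$. By (1), on any segment of an $e$-line the map
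$$x_i\longmapsto P_i$$
is injective and preserves edge lengths. By Lemma 2, the edge lengths of any simplex of dimension at least $2$ are therefore the distances between distinct points of a circle in the plane. So every $2$-simplex is a nondegenerate Euclidean triangle. Condition (M2) becomes the triangle inequality for the angles between three rays in the plane.

**The action.** The group $A$ acts on $X$ by left multiplication, preserving edge lengths. The action is simply transitive on vertices, and $X$ is locally finite. Hence the action is geometric.

**Proof of (M1).** The Cayley graph $Y$ of $(A,S)$ is a connected subgraph of $X$ containing every vertex. A path in $Y$ that reads a simple word lies in a simplex of $X$. It is therefore homotopic, relative to its endpoints, to the edge joining them. It follows that every loop in $X$ can be homotoped into $Y$. It also follows that the two sides of a defining relation, read from any vertex, are homotopic to the same edge. The loops given by the defining relations normally generate $\pi_1(Y)$, so $X$ is simply connected. ∎

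## 3. The link

It remains to prove (M3). By transitivity, it suffices to consider the link $\Lambda$ of the identity. In this section, the length of an edge or path in $\Lambda$ means its angular length.

### Halves and blocks

Fix an edge $e=\{s,t\}$, and write $m=m_e$ and $\theta=\theta_e$. Let $(x_i)$ be the $e$-line with $x_0=1$ and $x_1=s$:
$$\dots,\quad x_{-2}=(st)^{-1},\quad x_{-1}=t^{-1},\quad x_0=1,\quad x_1=s,\quad x_2=st,\quad\dots$$
Thus $h(x_i)=i$. Define the *half* $H_{st}\subset\Lambda$ to be the graph with

- vertices $x_i$ for $0<|i|\le m$, and
- edges $x_ix_j$ for $0<|i-j|\le m$.

Define $H_{ts}$ in the same way, exchanging $s$ and $t$. The *block* of $e$ is $B_e=H_{st}\cup H_{ts}$.

By Lemma 2, every edge of $\Lambda$ lies in a half. For $0<k\le m$, the vertex $x_k$ of $H_{st}$ is the alternating word of length $k$ beginning with $s$. The vertex $x_{-k}$ is the inverse of the alternating word of length $k$ ending with $t$. So Lemma 1 tells us exactly which vertices of different halves coincide:

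- **(I1)** The halves $H_{st}$ and $H_{ts}$ meet only in the vertices $\Delta_e$ and $\Delta_e^{-1}$.
- **(I2)** Distinct blocks $B_e$ and $B_f$ are disjoint unless $e$ and $f$ share a letter $s$. In that case they meet only in the vertices $s$ and $s^{-1}$.

No edges are shared in either case. Indeed, the heights of $\Delta_e$ and $\Delta_e^{-1}$ differ by $2m>m$, and no half contains both $s$ and $s^{-1}$.

### Angles

The length of the edge $x_ix_j$ is the angle $\angle P_iP_0P_j$ in the regular $2m$-gon. By the inscribed angle theorem, this is $\theta$ times the number of sides in the arc from $P_i$ to $P_j$ that avoids $P_0$. Hence
$$\angle_1(x_i,x_j)=\begin{cases}|i-j|\,\theta&\text{if $i,j$ have the same sign,}\\ \pi-|i-j|\,\theta&\text{if $i,j$ have opposite signs.}\end{cases}\tag{2}$$
Since $|i-j|\theta\le m\theta=\pi/2$, the angle is at least $|i-j|\theta$ in both cases. Summing along a path, we obtain:
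$$\text{every path in $B_e$ from $x$ to $y$ has length at least } |h(x)-h(y)|\,\theta. \tag{3}$$

**Lemma 3.** *Every $2$-full cycle contained in $B_e$ has length at least $2\pi$.*

*Proof.* Suppose the cycle lies in one half, and let $x_k$ be its highest vertex. The two neighbours of $x_k$ on the cycle have indices in $[k-m,k-1]$, so they are adjacent. This contradicts $2$-fullness.

So the cycle has edges in both halves. Being simple, it changes halves at two different vertices, and by (I1) these are $\Delta_e$ and $\Delta_e^{-1}$. By (3), each of the two arcs between them has length at least $2m\theta=\pi$. ∎

**Lemma 4.** *A path in $B_e$ between distinct vertices $x,y\in\{s^{\pm1},t^{\pm1}\}$ has length at least $\pi-\pi/m$. If $y=x^{-1}$, it has length at least $\pi$.*

*Proof.* Suppose first that the path visits $\Delta_e$ or $\Delta_e^{-1}$. These have height $\pm m$, while $x$ and $y$ have height $\pm1$. By (3), the length is at least $2(m-1)\theta=\pi-\pi/m$. If $y=x^{-1}$, then $x$ and $y$ have opposite heights, and (3) gives the bound $(m-1)\theta+(m+1)\theta=\pi$.

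Otherwise, by (I1), the path stays in one half, say $H_{st}$. Its endpoints are then $x_{-1}=t^{-1}$ and $x_1=s$, so $y\ne x^{-1}$. Traversed from $x_{-1}$ to $x_1$, the path contains a step from $x_{-i}$ to $x_j$ for some $i,j>0$. Apply (2) to this step, and (3) to the parts before and after it. The length is at least
$$(i-1)\theta+\bigl(\pi-(i+j)\theta\bigr)+(j-1)\theta=\pi-2\theta=\pi-\pi/m.\qquad∎$$

### Proof of (M3)

Let $C$ be a $2$-full cycle in $\Lambda$. By Lemma 3, we may assume that $C$ is not contained in one block. Cut $C$ at the vertices where it passes from one block to another. This gives $n\ge2$ arcs, each contained in a block. By (I2) and the simplicity of $C$, the cut points are $n$ distinct elements of $S\cup S^{-1}$. By Lemma 4, every arc has length at least $\pi/2$.

- **$n\ge4$.** The total length is at least $4\cdot\pi/2=2\pi$.

- **$n=2$.** Both cut points lie in both blocks, so they are mutually inverse by (I2). By Lemma 4, each of the two arcs has length at least $\pi$.

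- **$n=3$.** If two cut points are mutually inverse, the total length is at least $\pi+\pi/2+\pi/2$. Otherwise the cut points involve three distinct letters. Any two of these letters form the edge of $\Gamma$ whose block contains the corresponding arc. So the three letters span a triangle in $\Gamma$, with labels $p,q,r$, say. By Lemma 4 and $(*)$, the length of $C$ is at least
$$3\pi-\pi\Bigl(\frac1p+\frac1q+\frac1r\Bigr)\ge2\pi .$$

This proves (M3) and completes the proof of the theorem. ∎

## 4. Two remarks

**The hypothesis is sharp for this complex.** Condition $(*)$ was used only in the last inequality. Suppose a triangle $s,t,u$ of $\Gamma$, with labels $p,q,r$, violates it. Then
$$s,\ \Delta_{\{s,t\}},\ t,\ \Delta_{\{t,u\}},\ u,\ \Delta_{\{u,s\}}$$
is a cycle in $\Lambda$. It is $2$-full, because $s,t,u$ have equal height and no two of the other three vertices lie in a common block. By (2), its angular length is $3\pi-\pi(1/p+1/q+1/r)<2\pi$. So $X$ is metrically systolic if and only if $A$ is two-dimensional.

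**The triangles are isometrically embedded.** As in [HO1], we specified the metric by gluing Euclidean triangles. One might also ask that each triangle embed isometrically in the resulting path metric on $X^{(2)}$. This holds too.

Let $D$ be the simply connected complex obtained from the Cayley graph of $W$ by attaching a regular $2m_e$-gon with side $1$ along each coset of each $W_e$. Under $(*)$, this is the Davis complex with Moussong's metric. Its vertex links are copies of $\Gamma$ with edge lengths $\pi-\pi/m_e$, so by $(*)$ they contain no simple cycle shorter than $2\pi$. Hence $D$ is CAT(0) by the link condition [BH, Chapter II.5]. Local geodesics in a CAT(0) space are geodesics [BH, II.1.4], so the polygons of $D$ are isometrically embedded.

The quotient map $A\to W$ wraps each $e$-line around one polygon. It therefore extends to a map $X^{(2)}\to D$ that embeds each edge and each Euclidean triangle isometrically. This map does not increase lengths of paths. So no path in $X^{(2)}$ between two points of a triangle is shorter than their Euclidean distance.
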